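# The atomic inner function and divergence of dilates in de Branges–Rovnyak spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** El-Fallah, Fricain, Kellay, Mashreghi and Ransford proved that there are a non-extreme $b$ and a function $f\in\mathcal H(b)$ whose dilates tend to infinity in norm. We give a proof by direct computation. The function $f$ is the atomic singular inner function, $b$ is a rational multiple of it, and the divergence reduces to $\iint_{x>0}e^{-2x}\,dx\,dy=\infty$. We also give short proofs for the original example, the sharp growth rate and the case of outer $b$.

## 1. Introduction

Write $f_r(z)=f(rz)$, and let $\hat f(n)$ denote the Taylor coefficients of $f$. Unlabelled norms and inner products are those of $H^2$. For $h\in H^\infty$ let $T_{\bar h}f=P_+(\bar hf)$, where $P_+:L^2(\mathbb T)\to H^2$ is the orthogonal projection. This operator is the adjoint of multiplication by $h$, so $T_{\bar g}T_{\bar h}=T_{\overline{gh}}$ for $g,h\in H^\infty$.

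We use the two standard facts with which the earlier proofs also begin; see [3, Theorem 7.9] and [10, §IV-1].

* A function $b$ in the unit ball of $H^\infty$ is a non-extreme point of that ball if and only if there is an outer function $a$ with $a(0)>0$ and $|a|^2+|b|^2=1$ a.e. on $\mathbb T$. We call $(b,a)$ a *pair* and put $\phi=b/a$.
* Given a pair, $f\in H^2$ belongs to the de Branges–Rovnyak space $\mathcal H(b)$ if and only if $T_{\bar b}f=T_{\bar a}f^+$ for some $f^+\in H^2$. The function $f^+$ is then unique, and
$$\|f\|_{\mathcal H(b)}^2=\|f\|^2+\|f^+\|^2\ \ge\ |f^+(0)|^2. \tag{1}$$

### Known results

The main theorem of [1], which answered a question from [2], gives an explicit non-extreme $b$ and an explicit $f\in\mathcal H(b)$ such that
$$\lim_{r\to1^-}|(f_r)^+(0)|=\infty\qquad\text{and}\qquad\lim_{r\to1^-}\|f_r\|_{\mathcal H(b)}=\infty. \tag{2}$$

The simplest proofs I know are the following two. Both take $f$ to be an infinite series of Cauchy kernels at points $w_n\uparrow1$, and make $\phi(rw_n)$ much larger than $\phi(w_n)$.

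* The original proof [1] uses a Blaschke product, a theorem on uniformly separated sequences and a four-part product estimate. The counterexamples of Ransford [8, §6] follow this method.
* Mashreghi and Ransford [6] avoid uniform separation and obtain an outer $b$. They construct $\phi$ from its boundary modulus, estimate Poisson integrals in three ranges, and balance two auxiliary sequences.

Other summability methods are treated in [4, 5]. Parisé and Ransford [7] showed that Taylor partial sums and Cesàro means can tend to infinity in norm. Ransford [9] constructed a function outside the closed span of its partial sums. That is a different phenomenon, and it is not reproved here.

### What is new

**Theorem 1.** *Let*
$$S(z)=\exp\Bigl(-\frac{1+z}{1-z}\Bigr),\qquad b(z)=\frac{-z\,S(z)}{6-8z+3z^2}.$$
*Then $b$ is a non-extreme point of the unit ball of $H^\infty$, the function $S$ is a unit vector of $\mathcal H(b)$, and*
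$$\|S_r\|_{\mathcal H(b)}\ \ge\ (S_r)^+(0)=\frac1{6\sqrt2}\sum_{n\ge1}n|\hat S(n)|^2r^n\ \longrightarrow\ \infty\qquad(r\to1^-).$$

This gives both limits in (2). To my knowledge the example and its mechanism are new. The idea is that **$S$ divides its own derivative**. Take $\phi$ proportional to $zS'$. Then $zS$ divides $b$, which puts $S$ in $\mathcal H(b)$, while the pairing of $S$ with $\phi$ is the Dirichlet integral of $S$. The proof needs no sequence of points, infinite product or series of kernels, and its only inequality is (1).

Section 2 contains the whole proof, and Section 3 reads off its consequences. Section 4 is independent of Theorem 1. It gives one short argument for the particular example of [1], for the sharp growth theorem of [1], and for the theorem of [6].

## 2. Proof of Theorem 1

**Step 1: a formula valid for every pair.** For $f\in H^2$ and $0<r<1$, we have $f_r\in\mathcal H(b)$ and
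$$(f_r)^+(0)=\langle f,\phi_r\rangle=\sum_{n\ge0}\hat f(n)\overline{\hat\phi(n)}\,r^n. \tag{3}$$
This formula is known [2], and the following verification also appears in [8, §6].

For $h\in H^\infty$ we have $T_{\bar h}(f_r)=(T_{\overline{h_r}}f)_r$, since both sides have $k$-th coefficient $\sum_j\overline{\hat h(j)}\hat f(j+k)r^{j+k}$. As $\phi_r$ is bounded, we may put $g=T_{\overline{\phi_r}}f$. Then
$$T_{\bar a}(g_r)=(T_{\overline{a_r}}g)_r=(T_{\overline{b_r}}f)_r=T_{\bar b}(f_r).$$
So $(f_r)^+=g_r$, and $g(0)=\langle g,1\rangle=\langle f,\phi_r\rangle$.

**Step 2: $b$ is non-extreme.** The zeros $(4\pm i\sqrt2)/3$ of $q(z)=6-8z+3z^2$ lie outside $\overline{\mathbb D}$. For $z=x+iy\in\mathbb T$,
$$|q(z)|^2=(9x-8)^2+9y^2=1+72(1-x)^2=1+18|1-z|^4 .$$
Since $S$ is inner, $b=-zS/q$ forms a pair with the outer function $a=3\sqrt2\,(1-z)^2/q$.

**Step 3: $S\in\mathcal H(b)$.** We have $T_{\bar b}S=-P_+\bigl(\overline{z/q}\bigr)=0$. Thus $S\in\mathcal H(b)$, with $S^+=0$ and $\|S\|_{\mathcal H(b)}=1$.

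**Step 4: divergence.** Since $S'=-2S/(1-z)^2$, we have $\phi=zS'/(6\sqrt2)$. That is, $6\sqrt2\,\hat\phi(n)=n\hat S(n)$. By (3) and monotone convergence,
$$6\sqrt2\,(S_r)^+(0)=\sum_{n\ge1} n|\hat S(n)|^2r^n\ \longrightarrow\ \sum_{n\ge1} n|\hat S(n)|^2=\frac1\pi\int_{\mathbb D}|S'|^2\,dA .$$
The conformal substitution $x+iy=(1+z)/(1-z)$ turns the last integral into
$$\int_{-\infty}^{\infty}\int_0^\infty e^{-2x}\,dx\,dy=\infty .$$
Together with (1), this proves the theorem. ∎

## 3. Consequences

The series in Theorem 1 has non-negative terms. As a result, the same $b$ and $S$ also serve for other summability methods.

**Corollary 2.** *Let $b$ and $S$ be as in Theorem 1.*

1. *The series $\sum_n\hat S(n)\overline{\hat\phi(n)}$ diverges to $+\infty$.*
2. *Let $g_k=\sum_n m_{k,n}\hat S(n)z^n$ be holomorphic near $\overline{\mathbb D}$, where $m_{k,n}\ge0$ and $\lim_k m_{k,n}=1$ for each $n$. Then $\|g_k\|_{\mathcal H(b)}\to\infty$. In particular, this holds for the Taylor partial sums of $S$ and for their Cesàro means.*
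3. *As $r\to1^-$, we have $(S_r)^+(0)\sim\dfrac1{12\sqrt{\pi(1-r)}}$.*

*Proof.* Part 1 was shown in Step 4.

Each $g_k$ is a dilate of an $H^2$ function, so (3) gives
$$6\sqrt2\,g_k^+(0)=\sum_n m_{k,n}\,n|\hat S(n)|^2 .$$
Fatou's lemma and (1) give part 2.

For part 3, put $\varepsilon=(1-\sqrt r)/(1+\sqrt r)\sim(1-r)/4$. The substitution in Step 4 maps $\{|z|<\sqrt r\}$ onto the disk with diameter $(\varepsilon,1/\varepsilon)$. Hence
$$6\sqrt2\,(S_r)^+(0)=\frac1\pi\int_{|z|<\sqrt r}|S'|^2\,dA=\frac{2}{\pi\sqrt\varepsilon}\int_\varepsilon^{1/\varepsilon}e^{-2x}\sqrt{(x-\varepsilon)(1-\varepsilon x)}\,dx .$$
By dominated convergence, the last integral tends to $\int_0^\infty e^{-2x}\sqrt x\,dx=\sqrt\pi/(4\sqrt2)$. ∎

Parts 1 and 2 give the conclusions of the two corollaries in [1, §3]. For partial sums and Cesàro means they give true limits, as in [7], where [1] has only upper limits.

## 4. The original example, outer symbols and the sharp rate

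Fix $0<\lambda<1/2$ and $\lambda<c<\sqrt\lambda$. Put
$$w_n=1-\lambda^n,\qquad B(z)=\prod_{n\ge1}\frac{w_n-z}{1-w_nz},\qquad F=\sum_{n\ge1}c^nk_{w_n},$$
where $k_w(z)=1/(1-\bar wz)$. The series converges in $H^2$ because $\|k_{w_n}\|\le\lambda^{-n/2}$. Let $b_0(z)=\tau z/(1-\tau^2z)$, where $\tau=(\sqrt5-1)/2$.

**Theorem 3.**

1. *The function $b=b_0B^2$ is non-extreme, $F\in\mathcal H(b)$, and (2) holds for $f=F$.*
2. *The same conclusions hold for an explicit outer function $b$.*
3. *Let $\gamma:(0,1)\to(1,\infty)$ satisfy $\log\gamma(r)=o(1/(1-r))$ as $r\to1^-$. Then there is a non-extreme $b$ such that $F\in\mathcal H(b)$ and $\|F_r\|_{\mathcal H(b)}\ge(F_r)^+(0)\ge\gamma(r)$ for all $r$ near $1$.*

**A correction.** Theorem 3.1 in the January 2015 version of [1] is part 1 with $\lambda=1/4$ and the endpoint value $c=1/2$. That value must be changed, because the resulting function is not in $H^2$. Indeed, all Taylor coefficients involved are non-negative, so
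$$\|F\|^2\ge\sum_{n\ge1}\frac{4^{-n}}{1-w_n^2}\ge\sum_{n\ge1}\frac12=\infty .$$
Part 1 keeps the same $b$ and allows every $c\in(1/4,1/2)$. It also allows, for example, $(\lambda,c)=(1/8,1/4)$.

*Proof.* We keep the idea from [1] of bounding a positive series below by one term. A scaling argument replaces the use of uniform separation.

Given $r\in[w_1,1)$, choose $n$ with $w_n\le r\le w_{n+1}$. Then $1-rw_n=u\lambda^n$, where
$$u=1+w_n(1-r)\lambda^{-n}\in I:=[1+\lambda w_1,\,2]\subset(1,1/\lambda).$$
Since $1-xy\le(1-x)+(1-y)$ for $x,y\in(0,1)$,
$$|B(rw_n)|\ \ge\ \prod_{j\in\mathbb Z}\frac{|u-\lambda^j|}{u+\lambda^j}\ \ge\ \delta>0, \tag{4}$$
with $\delta$ depending only on $\lambda$. For the last inequality, note that the factors are $1-O(\lambda^{|j|})$ uniformly on the compact interval $I$, and none vanishes there. The product is therefore continuous and positive on $I$.

Suppose now that $(b,a)$ is a pair such that $\phi\ge0$ on $(0,1)$ and $\phi$ takes the same value $\kappa$ at every $w_j$. From $T_{\bar h}k_w=\overline{h(w)}k_w$ we get $T_{\bar b}F=T_{\bar a}(\kappa F)$, so $F\in\mathcal H(b)$. By (3),
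$$(F_r)^+(0)=\sum_{j\ge1}c^j\phi(rw_j)\ \ge\ c^n\phi(rw_n). \tag{5}$$

Every product $\phi$ of an inner and an outer function comes from a pair: take $a$ outer with $a(0)>0$ and $|a|^2=1/(1+|\phi|^2)$ on $\mathbb T$, and set $b=a\phi$. So it remains to choose $\phi$. Note that $n\to\infty$ as $r\to1^-$.

*Part 1.* Since $1+\tau^4=3\tau^2$, the function $b_0B^2$ forms a pair with $a=\tau(1-z)/(1-\tau^2z)$. Here $\phi=zB^2/(1-z)$ and $\kappa=0$. By (4) and (5),
$$(F_r)^+(0)\ge\tfrac12\delta^2w_1^2\,(c/\lambda)^n\to\infty .$$

*Part 2.* Take $\phi=\exp\bigl(B^2/\sqrt{1-z}\bigr)$, so that $\kappa=1$. The exponent lies in $H^1$, so $\phi$ and $b=a\phi$ are outer. By (4) and (5),
$$(F_r)^+(0)\ge c^n\exp\bigl(\delta^2(2\lambda^n)^{-1/2}\bigr)\to\infty .$$

*Part 3.* By the hypothesis on $\gamma$, we can choose $w_1\le\rho_0<\rho_1<\cdots\to1$ such that, for each $k\ge1$,
$$(1-r)\log\frac{\gamma(r)}{\delta^2(1-r)}\le\frac{\lambda\,2^{-k}}{3}\qquad(\rho_{k-1}\le r<1).$$
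Put $h(z)=\sum_{k\ge1}2^{-k}/(1-\rho_kz)$. On $\mathbb T$, the real part of the $k$-th term is positive and has mean $2^{-k}$. Thus $\operatorname{Re}h$ is the Poisson integral of an $L^1$ function, and $e^h$ is outer. Take $\phi=B^2e^h$, so that $\kappa=0$.

If $\rho_{k-1}\le r\le\rho_k$, then
$$1-\rho_krw_n\le(1-\rho_k)+2\lambda^n\le 3(1-r)/\lambda .$$
Also $c^n\ge\lambda^n\ge1-r$. So (4) and (5) give
$$(F_r)^+(0)\ge\delta^2(1-r)\exp\frac{\lambda\,2^{-k}}{3(1-r)}\ge\gamma(r).\qquad∎$$

## 5. A remark on polynomial approximation

The paper [1] also constructs polynomial approximants to any $f\in\mathcal H(b)$ when $b$ is non-extreme. For completeness, here is a condensed verification. The construction is theirs, and I claim no new idea for it.

Let $h_n$ be the outer function with $h_n(0)>0$ and $|h_n|=\min(1,n|a|)$ on $\mathbb T$. Then $h_n\phi\in H^\infty$ and $\|h_n\phi\|_\infty\le n$. Dominated convergence, applied to $\log|h_n|$, gives $h_n(0)\to1$. Hence $\|1-h_n\|^2\le2-2h_n(0)\to0$. Since $|h_n|\le1$, it follows that $T_{\bar h_n}g\to g$ for every $g\in H^2$.

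Choose Taylor polynomials $p_n$ of $f$ with $\|p_n-f\|\le n^{-2}$. Then $Q_n=T_{\bar h_n}p_n$ is a polynomial, and
$$Q_n^+=T_{\bar h_n}f^++T_{\overline{h_n\phi}}\,(p_n-f),$$
because $T_{\bar a}$ maps the right-hand side to $T_{\bar b}Q_n$. Thus $Q_n\to f$ and $Q_n^+\to f^+$ in $H^2$. By (1), $Q_n\to f$ in $\mathcal H(b)$.
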